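\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\supp}{supp}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cD}{\mathcal{D}}
\newcommand*{\cI}{\mathcal{I}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\cM}{\mathcal{M}}
\newcommand*{\cN}{\mathcal{N}}
\newcommand*{\cO}{\mathcal{O}}
\newcommand*{\cQ}{\mathcal{Q}}
\newcommand*{\cR}{\mathcal{R}}
\newcommand*{\cW}{\mathcal{W}}
\newcommand*{\cZ}{\mathcal{Z}}

\title{Quantization of line bundles on singular curves\\ in complex symplectic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

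\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a line bundle on a curve in a complex symplectic surface to deform to a module over a given deformation quantization.
The curve may be singular, reducible, non-reduced and non-compact.
For compact curves the condition is that of Kac and Kazhdan for subquotients of Verma modules.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $S$ be a complex symplectic manifold and $\cA$ a deformation quantization of $\cO_S$.
A basic open problem is to decide which coherent sheaves on $S$ deform to $\cA$-modules (cf.~the introduction of \cite{Ba}).
For a line bundle on a smooth Lagrangian subvariety, the answer is due to Baranovsky, Ginzburg, Kaledin and Pecharich~\cite{BGKP}, after the existence theorem of D'Agnolo and Schapira~\cite{DS}.
It was extended to vector bundles by Baranovsky and Chen~\cite{BC}.
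These results do not apply when the support is singular in codimension one.
For spectral curves of Higgs bundles, Petit~\cite{Pe} obtained quantizations from a vanishing theorem.
In this paper we solve the problem for all line bundles on all curves when $S$ is a surface.
Sheaves of higher rank and manifolds of higher dimension are not treated.

We need some notation.
From now on $S$ is a complex surface with a holomorphic symplectic form.
A \emph{quantization} of $S$ is a DQ-algebra $\cA$ in the sense of \cite{KS}, that is, a sheaf of $\C[[\hbar]]$-algebras locally given by a star product on $\cO_S[[\hbar]]$, which induces the symplectic Poisson bracket.
A coherent sheaf is \emph{quantizable} if it is isomorphic to $\cM/\hbar\cM$ for a coherent left $\cA$-module $\cM$ without $\hbar$-torsion.
By a \emph{curve} we mean an effective divisor $D$ with finitely many irreducible components, regarded as a complex subspace.
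A \emph{quantization of the curve} $D$ is a left ideal $\cI\subset\cA$ which is locally generated by a lift of an equation of $D$.
If it exists, then $\cA/\cI$ quantizes $\cO_D$.

Put $K=\C((\hbar))$.
The Euler class of the module $\cA$, normalized as in Lemma~\ref{lem:index}, is a class $\lambda=\lambda_\cA\in H^2(S,K)$ which we call the \emph{period}.
(Up to normalization it is the Deligne--Fedosov class~\cite{BNT}. We do not use this.)
We write $\lambda(D)=\int_D\lambda$ for compact $D$.
By the index theorem, a quantizable line bundle $L$ on a compact curve $D$ satisfies
\begin{equation}\label{eq:index}
	\chi(L)=\lambda(D).
\end{equation}

A smooth compact rational curve $C\subset S$ has $C^2=-2$ and is called a \emph{$(-2)$-curve}.
By adjunction, every other compact irreducible curve has $C^2\ge 0$.
A $(-2)$-curve defines a reflection $s_C(E)=E+(E\cdot C)C$ on divisors.
Let $W$ be the group generated by these reflections.
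A curve $E$ is \emph{nef} if $E\cdot C\ge 0$ for all compact irreducible curves $C$.
Let $\cR$ be the set of nonzero effective divisors of the form $wE$, where $w\in W$ and $E$ is either a positive multiple of a $(-2)$-curve or a connected nef curve.

Our results are the following.

\begin{thm}\label{thm:main}
Let $L$ be a line bundle on a curve $D\subset S$.
Then $L$ is quantizable if and only if there is an ordered decomposition $D=B_1+\dots+B_r$ with $B_j\in\cR$ such that
\begin{equation}\label{eq:chain}
	\chi\bigl(L(-B_1-\dots-B_{j-1})|_{B_j}\bigr)=\lambda(B_j)\quad\text{whenever $B_j$ is compact.}
\end{equation}

Moreover, the sheaf $\cO_D$ is quantizable if and only if the curve $D$ has a quantization.
\end{thm}

There are only finitely many decompositions to check.
If $D$ is compact, the sum of the equations \eqref{eq:chain} is \eqref{eq:index}.
If in addition $D$ is reduced and irreducible, this is the only condition, in agreement with \cite{BGKP} for smooth $D$.
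In general \eqref{eq:index} is not sufficient.
For example, let $C_1,C_2$ be $(-2)$-curves with $C_1\cdot C_2=1$ and put $D=2C_1+C_2$.
For $\cO_D$ the equation \eqref{eq:index} reads $2\lambda(C_1)+\lambda(C_2)=3$, whereas $\cO_D$ is quantizable exactly when $(\lambda(C_1),\lambda(C_2))$ is $(1,1)$ or $(2,-1)$.

Let $D=\sum n_iC_i$ be compact, with irreducible components $C_i$.
Let $\mathfrak{g}$ be the contragredient Lie algebra of the symmetric matrix $(-C_i\cdot C_j)$, with simple roots $\alpha_i$ and invariant form $(\alpha_i,\alpha_j)=-C_i\cdot C_j$.
Denote by $M(\nu)$ the Verma module with highest weight $\nu-\rho$ and by $V(\nu)$ its simple quotient.

\begin{thm}\label{thm:verma}
Assume that $\lambda(C_i)\in\C$, and take $\nu$ with $(\nu,\alpha_i)=\lambda(C_i)$ for all $i$.
Then $D$ has a quantization if and only if $V(\nu-\sum n_i\alpha_i)$ is a subquotient of $M(\nu)$.
\end{thm}

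For a configuration of type ADE, this means that $M(\nu-\sum n_i\alpha_i)$ embeds in $M(\nu)$, by Verma~\cite{Ve} and Bernstein--Gelfand--Gelfand~\cite{BGG}.

In Section~\ref{sec:general} we derive the criterion from a few axioms by induction on simple reflections.
Abe~\cite{Ab} treats homomorphisms between twisted Verma modules by an axiomatic induction of this kind, and Rains~\cite{Ra} uses reflections to compute homomorphisms between line bundles on noncommutative rational surfaces.
In Section~\ref{sec:proof} we verify the axioms.
The reflection of a quantization is a microlocal Euler transform, of the kind used for singular vectors in \cite{MFF} and for Fuchsian equations in \cite{Os}.
The nef case combines the index theorem of Kashiwara and Schapira~\cite{KS} with the idea of semiregularity~\cite{KoS}.

\section{General theory}\label{sec:general}
Let $\Gamma$ be the group of divisors on $S$ with finitely many components and $\Gamma_c$ the subgroup of compact ones.
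The intersection number is defined on $\Gamma\times\Gamma_c$ and is $W$-invariant.
For $E\in\Gamma_c$ put $q(E)=-E^2/2$.
If $E$ is effective, then $q(E)=\chi(\cO_E)$.

\begin{lem}\label{lem:roots}
Let $B\in\cR$.
\begin{enumerate}
\item[(1)] The divisor $B$ is obtained from a positive multiple of a $(-2)$-curve or from a connected nef curve by a sequence of reflections $s_C$, each of which increases the divisor. In particular $B$ is connected.
\item[(2)] If $C$ is a $(-2)$-curve and $B$ is not a multiple of $C$, then $s_CB\in\cR$.
\end{enumerate}
\end{lem}
\begin{proof}
The negative of the intersection matrix of finitely many $(-2)$-curves is a symmetric generalized Cartan matrix.
Hence the following holds \cite[Chapter~3]{Kac}.
For a $(-2)$-curve $C$, one of $\pm wC$ is effective.
If $w=s_{C_p}\dotsm s_{C_1}$ is a reduced expression, then $s_{C_1}\dotsm s_{C_{i-1}}C_i$ is effective for all $i$.

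Let $E$ be nef.
Then $(s_{C_{i-1}}\dotsm s_{C_1}E)\cdot C_i\ge 0$, so each reflection increases the divisor or fixes it.
This gives the sequence in (1) for $B=wE$.
It also shows that all of $WE$ is effective, which gives (2).

Let $B=nwC_0$ with $C_0$ a $(-2)$-curve.
If $B$ is not a multiple of $C$, then $s_CB$ has a positive coefficient, so it is effective.
This is (2).
Since $B^2<0$, some component $C$ of $B$ has $B\cdot C<0$.
Either $B=nC$, or $s_CB$ is a smaller element of $\cR$.
Induction gives the sequence in (1).

Finally, an increasing reflection adds a curve which meets the support, so it preserves connectedness.
\end{proof}

By (1), whether a curve belongs to $\cR$ depends only on its own components.

A \emph{weight} is a homomorphism $\nu\colon\Gamma_c\to K$.
For $E\in\Gamma$ and a reflection $s$, define weights $\nu_E$ and $s\nu$ by $\nu_E(F)=\nu(F)+E\cdot F$ and $(s\nu)(F)=\nu(sF)$.
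Then
\begin{equation}\label{eq:invariance}
	(s\nu)_{sE}(sF)=\nu_E(F).
\end{equation}
Fix $\nu$.
For $E,E'\in\Gamma$ we write $E\to E'$ if $B=E'-E$ belongs to $\cR$ and either $B$ is non-compact or $\nu_E(B)=q(B)$.
Let $\preceq$ be the reflexive and transitive closure of this relation.
We say that $(\nu,D)$ is \emph{linked} if $0\preceq D$.
For $L=\cO_D$, the condition of Theorem~\ref{thm:main} says that $(\lambda,D)$ is linked.

Call a pair $(l,m)\in K^2$ \emph{exceptional} if $l,m\in\Z$ and $m<0<l$.

\begin{lem}\label{lem:linked}
Let $C$ be a $(-2)$-curve and $D\in\Gamma$ with $D\cdot C<0$.
Put $s=s_C$, $l=\nu(C)$ and $m=l+D\cdot C$.
\begin{enumerate}
\item[(1)] If $(l,m)$ is not exceptional, then $(\nu,D)$ is linked if and only if $(s\nu,sD)$ is linked.
\item[(2)] If $(l,m)$ is exceptional, then $(\nu,D)$ is linked if and only if $(\nu,D+mC)$ is linked.
\end{enumerate}
\end{lem}
\begin{proof}
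Put $a(E)=\nu_E(C)\in l+\Z$.
For $n>0$ we have $E\to E+nC$ if and only if $a(E)=n$.
If $l\notin\Z$, there is no such step, for $\nu$ or for $s\nu$.
Then $s$ carries chains to chains by Lemma~\ref{lem:roots}(2) and \eqref{eq:invariance}, and (1) follows.

Assume that $l\in\Z$.
Put $\sigma E=E+a(E)C=sE+lC$.
This is an involution and $a(\sigma E)=-a(E)$.
Since $s\nu=\nu_{lC}$, the pair $(s\nu,sD)$ is linked if and only if $\sigma0\preceq\sigma D$.
Write $\{E,\sigma E\}=\{E^+,E^-\}$ with $a(E^+)\ge0\ge a(E^-)$.
Then $E^+\preceq E^-$.
We claim that
\begin{equation}\label{eq:lifting}
	E\preceq F\quad\Longrightarrow\quad E^+\preceq F^+\ \text{ and }\ E^-\preceq F^-.
\end{equation}
We may assume that $E\to F$.
If $F-E$ is a multiple of $C$, then $F=\sigma E$ and the claim is trivial.
Otherwise $\sigma E\to\sigma F$ by Lemma~\ref{lem:roots}(2) and \eqref{eq:invariance}.
So we have the two chains
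\[
	E^+\preceq E\preceq F\preceq F^-,\qquad E^+\preceq\sigma E\preceq\sigma F\preceq F^-.
\]
One of them contains $F^+$ and one of them contains $E^-$.
This proves \eqref{eq:lifting}.

We have $a(0)=l>m=a(D)$.
In case (1), the pairs $(0,D)$ and $(\sigma0,\sigma D)$ are $(0^+,D^+)$ and $(0^-,D^-)$ in some order, and we apply \eqref{eq:lifting} to each of them.
In case (2) we have $0=0^+$ and $D+mC=D^+\preceq D$, and we apply \eqref{eq:lifting} again.
\end{proof}

Suppose that a weight $\lambda_\cA$ is attached to each quantization $\cA$ of $S$.
Let $\cQ$ be a class of pairs $(\cA,D)$, where $D$ is a curve, with the following properties.
In (A2) and (A3), $C$ is a $(-2)$-curve with $D\cdot C<0$, and we put $l=\lambda_\cA(C)$ and $m=l+D\cdot C$.
\begin{enumerate}
\item[(A1)] If $D$ is nef, then $(\cA,D)\in\cQ$ if and only if $\lambda_\cA(E)=q(E)$ for every compact connected component $E$ of $D$.
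\item[(A2)] If $(l,m)$ is not exceptional, there is a quantization $\cA'$ with weight $s_C\lambda_\cA$ such that $(\cA,D)\in\cQ$ if and only if $(\cA',s_CD)\in\cQ$.
\item[(A3)] If $(l,m)$ is exceptional, then $(\cA,D)\in\cQ$ if and only if $(\cA,D+mC)\in\cQ$.
\end{enumerate}
A pair whose divisor is not effective never belongs to $\cQ$.

\begin{thm}\label{thm:general}
For a quantization $\cA$ and $D\in\Gamma$, we have $(\cA,D)\in\cQ$ if and only if $(\lambda_\cA,D)$ is linked.
\end{thm}
\begin{proof}
Both conditions fail if $D$ is not effective.
For effective $D$ we use induction on the sum of the multiplicities.

Let $D$ be nef.
Its connected components belong to $\cR$ and are disjoint.
So the condition in (A1) implies that $(\lambda_\cA,D)$ is linked.
Conversely, take a chain from $0$ to $D$ with steps $B_1,\dots,B_r$.
Each $B_j$ lies in one connected component of $D$ by Lemma~\ref{lem:roots}(1).
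Adding the equations $\lambda_\cA(B_j)=q(B_j)-\sum_{i<j}B_i\cdot B_j$ over the steps in a compact component $E$, we get $\lambda_\cA(E)=q(E)$.

If $D$ is not nef, take a compact irreducible $C$ with $D\cdot C<0$.
Then $C^2<0$, so $C$ is a $(-2)$-curve.
The divisor $s_CD$ in (A2) and the divisor $D+mC$ in (A3) are smaller than $D$.
We conclude by Lemma~\ref{lem:linked} and the induction hypothesis.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}
Let $\cQ_1$ be the class of pairs $(\cA,D)$ such that the curve $D$ has a quantization, and $\cQ_2$ the class of pairs such that $\cO_D$ is quantizable.
We have $\cQ_1\subset\cQ_2$.
We shall show that both classes satisfy (A1--3), the weight being the period.

Let $\cW$ denote the sheaf of $\hbar$-microdifferential operators on the cotangent bundle of a Riemann surface (written $\widehat{\mathcal{W}}(0)$ in \cite[\S6.1]{KS}).
In coordinates $x$ and $y=\hbar\partial_x$ it is $\cO[[\hbar]]$ with the product
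\[
	f\star g=\sum_{j\ge0}\frac{\hbar^j}{j!}\,\partial_y^jf\,\partial_x^jg,
\]
and changes of coordinates act by differential operators in each order of $\hbar$.
We omit the sign $\star$.
In any Darboux coordinates, every quantization is locally isomorphic to $\cW$.

We begin with the period, using the following results of \cite[Chapters 3, 4 and \S6.3]{KS}.
The Hochschild homology complex of $\cA[\hbar^{-1}]$ is canonically isomorphic to $K_S[2]$.
So the Hochschild class of a coherent left or right module $\cM$ defines a class $\eu(\cM)\in H^2_{\supp\cM}(S,K)$, compatible with restriction to open subsets.
Let $\cN$ be a coherent right module and $\cM$ a coherent left module whose supports have compact intersection.
Then $R\Gamma(S,\cN\otimes^L_\cA\cM)$ has finitely generated cohomology over $\C[[\hbar]]$, and its Euler characteristic is
\begin{equation}\label{eq:KS}
	\chi(\cN,\cM)=\varepsilon\int_S\eu(\cN)\cup\eu(\cM),
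\end{equation}
where the sign $\varepsilon$ depends only on conventions.
The left-hand side can be computed after derived reduction modulo $\hbar$.

\begin{lem}\label{lem:index}
There is a universal constant $c\in K^\times$ with the following property.
Put $\lambda_\cA=c^{-1}\eu(\cA)$, where $\cA$ is viewed as a right module.
Then \eqref{eq:index} holds for every quantizable line bundle on a compact curve.
\end{lem}
\begin{proof}
On $\C^2$ we have $\eu(\cW/x\cW)=c\,[x=0]$ for some $c\in K$.
Since $\chi(\cW/x\cW,\cW/\cW y)=1$, we have $c\ne0$.
Let $\cM$ quantize a line bundle $L$ on $D=\sum n_iC_i$.
The classes $[C_i]$ form a basis of $H^2_D(S,K)$, so $\eu(\cM)=\sum e_i[C_i]$.
Near a general point of $C_i$, identify $\cA$ with $\cW$ so that $D=\{y^{n_i}=0\}$.
On this neighborhood, \eqref{eq:KS} with $\cN=\cW/x\cW$ gives $n_i=\varepsilon ce_i$.
On $S$, \eqref{eq:KS} with $\cN=\cA$ gives $\chi(L)=\varepsilon\sum e_i\int_{C_i}\eu(\cA)=\lambda_\cA(D)$.
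\end{proof}

Let $U\subset S$ be an open set with Darboux coordinates $(x,y)$ and an isomorphism $\cA|_U\simeq\cW$.
Assume that $H=\{x=0\}\subset U$ is closed in $S$.
(For a small bidisc $U$ we arrange this by deleting the boundary circle of $H$ from $S$.)
For $t\in\C[[\hbar]]$, conjugation by $x^t$ is a single-valued automorphism of $\cA|_{U\setminus H}$, equal to the identity modulo $\hbar$.
The \emph{twist} $\cA_t$ is the sheaf of pairs $(a,a')$ of sections of $\cA$ on $S\setminus H$ and on $U$ such that $a'=x^tax^{-t}$.
It is again a quantization.

\begin{lem}\label{lem:twist}
We have $\lambda_{\cA_t}=\lambda_\cA+\kappa t[H]$ for a universal constant $\kappa\in K$.
\end{lem}
\begin{proof}
Hochschild homology is represented by the chain complex $(\cK_\bullet,b)$, where $\cK_n$ is the restriction to the diagonal of the DQ-algebra of $S^{n+1}$, with $\hbar$ inverted.
The class of the module $\cA$ is that of $1\in\cK_0$.
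With $\cZ=\Ker(\cK_1\to\cK_0)$, we have exact sequences
\[
	0\to\cZ\to\cK_1\to\cK_0\to0,\qquad 0\to K_S\to\cK_2/b\cK_3\to\cZ\to0.
\]
The period is a universal multiple of the image of $1$ under the two connecting maps.

Cover $S$ by $U$ and by open subsets of $S\setminus H$ on which $1$ has a preimage in $\cK_1$.
On $U$ take the preimage $\hbar^{-1}y\otimes x$.
Use the same preimages for $\cA$ and for $\cA_t$.
Their differences on the overlaps form two \v{C}ech cocycles with values in $\cZ$.
All overlaps lie in $S\setminus H$, where $\cA=\cA_t$, so the second connecting map is the same $K$-linear map on both cocycles.
Since $x^{-t}yx^t=y+t\hbar x^{-1}$, the cocycles differ by $t$ times the cocycle given by the section $x^{-1}\otimes x$ of $\cZ$ on $U\setminus H$.
The image of this section in $H^1(U\setminus H,K)$ is restricted from $\C^\times\times\C$, so it is a universal multiple of the class of $dx/x$.
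The Mayer--Vietoris boundary of the latter is $\pm2\pi\sqrt{-1}\,[H]$.
\end{proof}

Next we study a neighborhood of a $(-2)$-curve.
Let $C$ be the zero section of $Y=T^*\mathbb{P}^1$.
Let $U_0$ and $U_\infty$ be the standard charts, with coordinates $(z,\zeta)$ and $(u,\eta)$.
In $\cW$ we have $u=-z^{-1}$, $\zeta=\hbar\partial_z$ and $\eta=\hbar\partial_u=z^2\zeta$.
Where $z\zeta\neq0$, with compatible branches, we have Bol's identity
\begin{equation}\label{eq:bol}
	\eta^a=z^{1+a}\zeta^az^{a-1}\qquad(a\in\C[[\hbar]]).
\end{equation}
Indeed, for $a\in\Z_{\ge0}$ this is checked by applying both sides to the powers of $z$.
In general, the total symbol of each side is $(z^2\zeta)^a$ times a series in $\hbar$ whose coefficients are polynomial in $a$, so the identity persists.

Let $l,m\in\C[[\hbar]]$ with $d=l-m\in\Z$.
Let $\cB_{m,l}$ be the sheaf of pairs $P=(P_0,P_\infty)$ of sections of $\cW$ on $U_0$ and $U_\infty$ such that
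\[
	P_\infty=z^{1-m}P_0z^{l-1}.
\]
There are products $\cB_{m',m}\times\cB_{m,l}\to\cB_{m',l}$, and $\cD_l=\cB_{l,l}$ is a quantization of $Y$.
The left $\cD_l$-module $\cB_{l,m}$ is locally free of rank one, and its reduction is the pull-back of $\cO(d)$.
Its homomorphisms to $\cD_l$ are the right multiplications by sections of $\cB_{m,l}$.
By \eqref{eq:bol}, for $n\in\Z_{>0}$ the pair $Z_n=(\zeta^n,\eta^n)$ is a section of $\cB_{-n,n}$.
Its symbol has divisor $nC$.
Again by \eqref{eq:bol}, the formula
\[
	P^\sharp=(\zeta^mP_0\zeta^{-l},\ \eta^mP_\infty\eta^{-l})
\]
defines an isomorphism $\cB_{m,l}\to\cB_{-m,-l}$ on $Y\setminus C$.
It is involutive and compatible with products, and it multiplies symbols by $\zeta^{-d}$ on $U_0$ and by $\eta^{-d}$ on $U_\infty$.

Contracting $C$ gives $Y\to\C^2/\{\pm1\}$.
We write $N$ for the preimage of a ball about the origin.
Since the singularity is rational and the fibers have dimension at most one, $H^1(N,\cO)=0$ and $H^2$ vanishes for all coherent sheaves on $N$.
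A line bundle on $N$ is therefore determined by its degree on $C$.

\begin{lem}\label{lem:model}
\begin{enumerate}
\item[(1)] We have $\kappa=1$ and $\lambda_{\cD_l}(C)=l$.
\item[(2)] Let $C\subset S$ be a $(-2)$-curve and $l=\lambda_\cA(C)$. Then $l\in\C[[\hbar]]$, and a neighborhood of $C$ with the quantization $\cA$ is isomorphic to some $(N,\cD_l)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1)
The ideal $\cB_{n,-n}Z_n\subset\cD_n$ quantizes $nC$, and $q(nC)=n^2$.
Hence $\lambda_{\cD_n}(C)=n$ by Lemma~\ref{lem:index}.
The algebra $\cD_l$ is the twist of $\cD_1$ along $u=0$ with $t=l-1$.
So $\lambda_{\cD_l}(C)=1+\kappa(l-1)$, and $l=2$ gives $\kappa=1$.

(2)
The curve $C$ contracts to a singularity isomorphic to $\C^2/\{\pm1\}$ \cite[Chapter~III]{BHPV}.
By Hartogs' theorem and the equivariant Darboux theorem on $\C^2$, a neighborhood of $C$ is symplectomorphic to some $N$.
The rest is a case of the classification in \cite{NT}, whose argument is as follows.
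Suppose that we have an isomorphism $\cA/\hbar^k\simeq\cD_{l'}/\hbar^k$ which locally lifts to an isomorphism of quantizations.
For $k=1$ we take the identity.
Its extensions modulo $\hbar^{k+1}$ with the same property form a torsor under the sheaf $\cO/\C$ of locally Hamiltonian vector fields.
The group $H^1(N,\cO/\C)\simeq H^2(N,\C)$ is spanned by the cocycle $\log z$.
Adding $a\hbar^{k-1}$ to $l'$, with $a\in\C$, does not change $\cD_{l'}/\hbar^k$, and it changes the class of the torsor by $\pm a\log z$.
So we can make the torsor trivial.
In the limit $\cA|_N\simeq\cD_{l'}$, and $l'=l$ by (1).
\end{proof}

The following lemma is the main step.

\begin{lem}\label{lem:division}
Let $P\in\Gamma(N,\cB_{m,l})$.
\begin{enumerate}
\item[(1)] If $(l,m)$ is not exceptional, then $P^\sharp$ extends to a section of $\cB_{-m,-l}$ on $N$.
\item[(2)] If $(l,m)$ is exceptional, then $P=Z_{-m}P'$ with $P'\in\Gamma(N,\cB_{-m,l})$.
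\end{enumerate}
\end{lem}
\begin{proof}
In each order of $\hbar$, the total symbols of $\zeta^mP_0\zeta^{-l}$ in (1) and of $\zeta^mP_0$ in (2) are meromorphic along $\zeta=0$.
By Hartogs' theorem it is enough to show that they have no pole there.
The circle acts on $N$ and $\cW$ by $(z,\zeta)\mapsto(\tau z,\tau^{-1}\zeta)$, and all our operations are homogeneous.
Taking Fourier components, we may assume that $P_0$ has the same weight as $z^k$ for some $k\in\Z$.

Put $\vartheta=z\zeta$.
We have $z^{-a}\vartheta z^a=\vartheta+a\hbar=\zeta^a\vartheta\zeta^{-a}$, and for $e\in\Z_{\ge0}$
\begin{equation}\label{eq:theta}
	z^e\zeta^e=\prod_{0\le i<e}(\vartheta-i\hbar),\qquad
	\eta^e=z^e\prod_{0\le i<e}(\vartheta+i\hbar),\qquad
	\zeta^ez^e=\prod_{1\le i\le e}(\vartheta+i\hbar).
\end{equation}
Expanding along $C$, we can write $P_0=z^k\varphi(\vartheta)$ with $\varphi\in\C[[\vartheta,\hbar]]$.
Then $P_\infty=z^{k+d}\varphi(\vartheta+(l-1)\hbar)$.
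The monomials $z^a\zeta^e$ in $P_0$ have $a-e=k$ and $a\ge0$, so $e\ge-k$.
The monomials $u^a\eta^e$ in $P_\infty$ have $e-a=k+d$ and $a\ge0$, so $e\ge k+d$.
By the first two formulas in \eqref{eq:theta}, $\varphi$ is divisible by each of
\[
	F_0=\prod_{0\le i<-k}(\vartheta-i\hbar),\qquad F_\infty=\prod_{1\le j\le k+d}\bigl(\vartheta-(l-j)\hbar\bigr),
\]
where an empty product is $1$.
The linear factors are primes of the factorial ring $\C[[\vartheta,\hbar]]$.
By \eqref{eq:theta} we also have
\[
	P_0=\zeta^{-k}\psi(\vartheta),\qquad\psi=\frac{\varphi}{F_0}\prod_{1\le i\le k}(\vartheta+i\hbar).
\]
So $\psi$ is divisible by every divisor of $F_\infty$ which is prime to $F_0$.
By the last formula in \eqref{eq:theta}, for $e\in\Z$ an element $\zeta^{-e}g(\vartheta)$ has no pole if $g$ is divisible by $\prod_{1\le i\le e}(\vartheta+i\hbar)$.

(1)
A common factor of $F_0$ and $F_\infty$ would give $l=i+j$ with $0\le i\le-k-1$ and $1\le j\le k+d$.
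Then $1\le l\le d-1$, so $(l,m)$ would be exceptional.
Hence $F_\infty$ divides $\psi$.
This means that $\psi(\vartheta+l\hbar)$ is divisible by $\prod_{1\le j\le k+d}(\vartheta+j\hbar)$.
Therefore $\zeta^mP_0\zeta^{-l}=\zeta^{-k-d}\psi(\vartheta+l\hbar)$ has no pole.

(2)
For $1\le i\le k-m$, the element $\vartheta+i\hbar$ is the factor of $F_\infty$ with $j=l+i$, and it does not divide $F_0$.
So the product of these elements divides $\psi$, and $\zeta^mP_0=\zeta^{-(k-m)}\psi(\vartheta)$ has no pole.
\end{proof}

\begin{lem}\label{lem:reflection}
The classes $\cQ_1$ and $\cQ_2$ satisfy (A2) and (A3).
\end{lem}
\begin{proof}
Identify a neighborhood of $C$ with $(N,\cD_l)$.
We first describe the quantizations on $N$ of an arbitrary curve $D$.
Put $m=l+D\cdot C$.
A quantization $\cI$ of $D$ is locally free of rank one, and on $N$ it has the same reduction as $\cB_{l,m}$.
Since $H^1(N,\cO)=0$, an isomorphism of the reductions lifts.
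Hence
\begin{equation}\label{eq:local}
	\cI|_N=\cB_{l,m}P,\qquad P\in\Gamma(N,\cB_{m,l}),
\end{equation}
where the symbol of $P$ has divisor $D\cap N$.
If $\cM$ quantizes $\cO_D$, then the section $1$ lifts to $\cM|_N$, because $H^1(N,\cO_D)=0$.
By Nakayama's lemma the lift generates $\cM|_N$, and its annihilator is a quantization of $D\cap N$.
So $\cM|_N=\cD_l/\cB_{l,m}P$ with $P$ as in \eqref{eq:local}.

We prove (A2).
Define $\cA'$ by gluing $\cA|_{S\setminus C}$ and $\cD_{-l}|_N$ along $N\setminus C$ by $\sharp$.
The class $\lambda_{\cA'}-\lambda_\cA$ vanishes on $S\setminus C$, so it is a multiple of $[C]$.
Its value on $C$ is $-2l$ by Lemma~\ref{lem:model}(1), so it equals $l[C]$.
Thus the weight of $\cA'$ is $s_C\lambda_\cA$.

Given $\cI$ or $\cM$, take $P$ as above.
By Lemma~\ref{lem:division}(1), $P^\sharp$ is regular on $N$.
Its symbol has divisor $s_CD\cap N$, so $s_CD$ is effective.
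On $N\setminus C$, the map $\sharp$ carries $\cB_{l,m}P$ to $\cB_{-l,-m}P^\sharp$.
So the latter ideal glues with $\cI|_{S\setminus C}$ to a quantization of $s_CD$.
In the same way $\cD_{-l}/\cB_{-l,-m}P^\sharp$ glues with $\cM|_{S\setminus C}$.
The gluing preserves the section $1$ modulo $\hbar$, so the result quantizes $\cO_{s_CD}$.
For the converse, apply the same argument to $(\cA',s_CD)$.
This is possible since $-m>-l$, so that $(-l,-m)$ is not exceptional.

We prove (A3).
Note that $l+(D+mC)\cdot C=-m$.
By Lemma~\ref{lem:division}(2), the equation $P=Z_{-m}P'$ gives a bijection between the sections $P$ in \eqref{eq:local} for $D$ and the sections $P'$ in \eqref{eq:local} for $D+mC$.
Since $Z_{-m}$ is invertible outside $C$, the two ideals agree on $N\setminus C$.
We glue as before.
\end{proof}

It remains to prove (A1).
The dualizing sheaf of a curve $D$ is $\omega_D=\cO_D(D)$, since $S$ is symplectic.

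\begin{lem}\label{lem:semiregular}
\begin{enumerate}
\item[(1)] If $H^1(D,\omega_D)=0$, then $D$ has a quantization.
\item[(2)] Let $D$ be compact with $H^0(D,\cO_D)=\C$. Let $\cA_t$ be the twist defined by a small bidisc $U$ in which $D=\{y^n=0\}$ with $n>0$. Then $D$ has a quantization over $\cA_t$ for some $t\in\C[[\hbar]]$. If $\lambda_\cA(D)=q(D)$, then $t=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $k\ge1$, and consider a left ideal of $\cA/\hbar^k$ which is locally generated by a lift of an equation $f$ of $D$.
Locally it extends to such an ideal of $\cA/\hbar^{k+1}$.
If $P$ generates one extension, the others are generated by the elements $P+\hbar^kg$, with $g$ determined modulo $f$.
So the extensions form a torsor under $\cO_D(D)=\omega_D$.
This proves (1).

For (2), we construct $t$ and the ideal together.
Adding $a\hbar^{k-1}$ to $t$, with $a\in\C$, does not change $\cA_t/\hbar^k$.
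Modulo $\hbar^{k+1}$, it changes the image of a lift of $y^n$ under the gluing map by $-an\hbar^ky^{n-1}/x$.
So the class of the torsor changes by $\pm an\xi$, where $\xi\in H^1(D,\omega_D)$ is given by the section $1/(xy)$ on $U\setminus H$.
Let $C$ be the irreducible component of $D$ which meets $U$.
Then $\xi$ is the image of the class of $\pm dx/x$ in $H^1(C,\omega_C)$, which is nonzero by the residue theorem.
The map $H^1(C,\omega_C)\to H^1(D,\omega_D)$ is dual to the isomorphism $H^0(D,\cO_D)\to H^0(C,\cO_C)=\C$.
Hence $\xi$ spans $H^1(D,\omega_D)$, and a suitable $a$ makes the torsor trivial.
In the limit we get $t$ and a quantization of $D$ over $\cA_t$.
By Lemmas~\ref{lem:index}, \ref{lem:twist} and \ref{lem:model}(1), we have $q(D)=\lambda_\cA(D)+nt$.
\end{proof}

Let $\cL$ be a locally free left $\cA$-module of rank one with reduction $L$.
Then $\cA^\cL=\mathcal{E}nd_\cA(\cL)^{\mathrm{op}}$ is a quantization of $S$.
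The functor $\mathcal{H}om_\cA(\cL,\cdot)$ is an equivalence from $\cA$-modules to $\cA^\cL$-modules, and on reductions it is the tensor product with $L^{-1}$.

\begin{lem}\label{lem:morita}
For every compact curve $C$ we have $\lambda_{\cA^\cL}(C)=\lambda_\cA(C)-\deg L|_C$.
\end{lem}
\begin{proof}
We may assume that $C$ is reduced and irreducible.
Take $U$ as in Lemma~\ref{lem:semiregular}(2) and a trivialization of $\cL$ on $U$.
Choose $t$ such that $\cO_C$ is quantizable over $\cA_t$.
Through the trivialization, conjugation by $x^t$ also twists $\cL$ to an $\cA_t$-module $\cL_t$, and $(\cA_t)^{\cL_t}=(\cA^\cL)_t$.
So $L^{-1}|_C$ is quantizable over $(\cA^\cL)_t$.
We get $\lambda_\cA(C)+t=\chi(\cO_C)$ and $\lambda_{\cA^\cL}(C)+t=\chi(\cO_C)-\deg L|_C$.
\end{proof}

\begin{lem}\label{lem:nef}
The classes $\cQ_1$ and $\cQ_2$ satisfy (A1).
\end{lem}
\begin{proof}
The connected components can be treated separately, so let $D=\sum n_iC_i$ be nonzero, connected and nef.
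The condition in (A1) is necessary for $\cQ_2$ by Lemma~\ref{lem:index}.
We show that it is sufficient for $\cQ_1$.

Let $E=\sum t_in_iC_i$ be a compact curve with $0<E<D$.
Then
\[
	E\cdot(D-E)=\sum_it_i(1-t_i)\,n_i\,D\cdot C_i+\sum_{i<j}(t_i-t_j)^2\,n_in_j\,C_i\cdot C_j,
\]
where terms with coefficient zero are omitted.
All terms are nonnegative and $D$ is connected.
Hence
\begin{equation}\label{eq:connected}
	E\cdot(D-E)>0,
\end{equation}
unless $E$ is proportional to $D$, the curve $D$ is compact, and $D\cdot C_i=0$ for all $i$.

First let $D$ be non-compact.
Write $D=D'+D''$, where $D'$ consists of the compact components.
The curve $D''$ is Stein, so $H^1(D,\omega_D)=H^1(D',\cO_{D'}(D))$.
This is dual to $H^0(D',\cO_{D'}(-D''))$.
Suppose that the latter contains a nonzero section, and let $D'-E$ be the largest subcurve of $D'$ on which it vanishes.
It induces a section of $\cO_E(E-D)$ which is generically nonzero on every reduced component of $E$.
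So $E\cdot(E-D)\ge0$, contrary to \eqref{eq:connected}.
Thus Lemma~\ref{lem:semiregular}(1) applies.

Now let $D$ be compact with $\lambda_\cA(D)=q(D)$.
If \eqref{eq:connected} holds for all $E$, then $H^0(D,\cO_D)=\C$ by Ramanujam's lemma \cite[II.12]{BHPV}, and Lemma~\ref{lem:semiregular}(2) applies.
Otherwise $D=nG$, where $G$ is an indivisible divisor with $G\cdot C_i=0$ for all $i$.
Then $\lambda_\cA(G)=0=q(G)$, and $G$ falls under the previous case.
Let $\cI\subset\cA$ be a quantization of $G$.
By Lemma~\ref{lem:morita} we have $\lambda_{\cA^\cI}(G)=G^2=0$.
By induction on $n$, the curve $(n-1)G$ has a quantization $\cI'\subset\cA^\cI$.
Then $\cI\otimes_{\cA^\cI}\cI'\subset\cI\subset\cA$ is a quantization of $nG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:reflection} and \ref{lem:nef} and Theorem~\ref{thm:general}, both $\cQ_1$ and $\cQ_2$ consist of the pairs for which $(\lambda_\cA,D)$ is linked.
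This proves the last assertion and the case $L=\cO_D$.

Let $L$ be arbitrary.
Both conditions in the theorem depend only on a neighborhood of $D$, so we may assume that $S$ deformation retracts onto $D$.
Then $S$ has no compact component, and $H^2$ vanishes for all coherent sheaves on $S$ \cite{Siu}.
Hence $H^1(S,\cO_S)\to H^1(D,\cO_D)$ is surjective.
Since $H^2(S,\Z)=H^2(D,\Z)$, the exponential sequences show that $L$ extends to a line bundle on $S$.
This extension lifts to a locally free $\cA$-module $\cL$, because the obstructions lie in $H^2(S,\cO_S)=0$.
Now $L$ is quantizable over $\cA$ if and only if $\cO_D$ is quantizable over $\cA^\cL$, that is, if and only if $(\lambda_{\cA^\cL},D)$ is linked.
By Lemma~\ref{lem:morita}, the equation for a compact step $B_j$ is
\[
	\lambda(B_j)=q(B_j)+\deg L|_{B_j}-(B_1+\dots+B_{j-1})\cdot B_j.
\]
By the Riemann--Roch theorem this is \eqref{eq:chain}.
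\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:verma}]
Identify $C_i$ with $\alpha_i$.
The real simple roots are the $(-2)$-curves among the $C_i$.
The positive imaginary roots are the Weyl group translates of the connected nef curves supported on $D$, except for the proper multiples of imaginary simple roots and their translates \cite[\S11.13]{Kac}.
By Lemma~\ref{lem:roots}(1), the elements of $\cR$ supported on $D$ are therefore the positive multiples of positive roots.
By \cite[Theorem~2]{KK}, $V(\mu)$ is a subquotient of $M(\nu)$ if and only if $\nu-\mu=\sum_jp_j\beta_j$ with positive roots $\beta_j$ and $p_j\in\Z_{>0}$ such that
\[
	2(\nu-p_1\beta_1-\dots-p_{j-1}\beta_{j-1},\beta_j)=p_j(\beta_j,\beta_j)\quad\text{for all $j$}.
\]
For $\mu=\nu-\sum n_i\alpha_i$ and $B_j=p_j\beta_j$, this says that $(\lambda,D)$ is linked.
The assertion now follows from Theorem~\ref{thm:main}.
\end{proof}

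\begin{thebibliography}{99}
\bibitem{Ab} N.~Abe, \emph{On the existence of homomorphisms between principal series of complex semisimple Lie groups}, arXiv:0712.2122.
\bibitem{Ba} V.~Baranovsky, \emph{Chern classes of quantizable coisotropic bundles}, arXiv:2104.00810.
\bibitem{BC} V.~Baranovsky and T.~Chen, \emph{Quantization of vector bundles on Lagrangian subvarieties}, arXiv:1701.01542.
\bibitem{BGKP} V.~Baranovsky, V.~Ginzburg, D.~Kaledin and J.~Pecharich, \emph{Quantization of line bundles on Lagrangian subvarieties}, Selecta Math. \textbf{22} (2016), 1--25.
\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem{BGG} I.~N.~Bernstein, I.~M.~Gelfand and S.~I.~Gelfand, \emph{Structure of representations generated by vectors of highest weight}, Funct. Anal. Appl. \textbf{5} (1971), 1--8.
\bibitem{BNT} P.~Bressler, R.~Nest and B.~Tsygan, \emph{Riemann--Roch theorems via deformation quantization I, II}, Adv. Math. \textbf{167} (2002), 1--25, 26--73.
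\bibitem{DS} A.~D'Agnolo and P.~Schapira, \emph{Quantization of complex Lagrangian submanifolds}, Adv. Math. \textbf{213} (2007), 358--379.
\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem{KK} V.~G.~Kac and D.~A.~Kazhdan, \emph{Structure of representations with highest weight of infinite-dimensional Lie algebras}, Adv. Math. \textbf{34} (1979), 97--108.
\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Deformation quantization modules}, Ast\'erisque \textbf{345} (2012).
\bibitem{KoS} K.~Kodaira and D.~C.~Spencer, \emph{A theorem of completeness of characteristic systems of complete continuous systems}, Amer. J. Math. \textbf{81} (1959), 477--500.
\bibitem{MFF} F.~G.~Malikov, B.~L.~Feigin and D.~B.~Fuchs, \emph{Singular vectors in Verma modules over Kac--Moody algebras}, Funct. Anal. Appl. \textbf{20} (1986), 103--113.
\bibitem{NT} R.~Nest and B.~Tsygan, \emph{Deformations of symplectic Lie algebroids, deformations of holomorphic symplectic structures, and index theorems}, Asian J. Math. \textbf{5} (2001), 599--635.
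\bibitem{Os} T.~Oshima, \emph{Fractional calculus of Weyl algebra and Fuchsian differential equations}, MSJ Memoirs \textbf{28}, 2012.
\bibitem{Pe} F.~Petit, \emph{Quantization of spectral curves and DQ-modules}, arXiv:1507.04315.
\bibitem{Ra} E.~M.~Rains, \emph{The noncommutative geometry of elliptic difference equations}, arXiv:1607.08876.
\bibitem{Siu} Y.-T.~Siu, \emph{Analytic sheaf cohomology groups of dimension $n$ of $n$-dimensional noncompact complex manifolds}, Pacific J. Math. \textbf{28} (1969), 407--411.
\bibitem{Ve} D.-N.~Verma, \emph{Structure of certain induced representations of complex semisimple Lie algebras}, Bull. Amer. Math. Soc. \textbf{74} (1968), 160--166.
\end{thebibliography}

\end{document}
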